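\documentclass[oneside,12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\renewcommand{\pmod}[1]{\;(\mathrm{mod}\,#1)}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zp}{\Z_{(p)}}

\title{A short proof of a congruence for Eisenstein series modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq 5$ be prime. Ahlgren, Hanson, Raum, and Richter showed that if
$k\geq 4$ and $(p-1)\nmid k$, then the Eisenstein series $G_k$ is congruent
modulo $p^2$ to a power of $E_{p-1}$ times a modular form of weight at most
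$2p-4$. We write this form down in every case, including
$k\equiv 2\pmod{p-1}$, and verify the congruence in a few lines from
classical facts about modular forms modulo~$p$.
\end{abstract}

\maketitle

\section{Introduction}

For even $k\geq 2$, normalize the Eisenstein series of weight $k$ by
\begin{gather*}
  G_k:=-\frac{B_k}{2k}+\sum_{m=1}^\infty\sigma_{k-1}(m)\,q^m,
  \qquad
  E_k:=-\frac{2k}{B_k}\,G_k,
\end{gather*}
where $B_k$ is the $k$th Bernoulli number. When $k\geq 4$ these belong to
$\rmM_k$, the space of weight $k$ modular forms on $\SL_2(\Z)$ with rational
coefficients. Fix a prime $p\geq 5$. We call a series $p$-integral if it lies
in $\zp[\![q]\!]$, and we read congruences coefficient by coefficient. If
$(p-1)\nmid k$, then $G_k$ is $p$-integral, and its reduction modulo $p$
depends only on the class of $k$ modulo $p-1$; see \cite[\S1]{Serre},
\cite[\S3]{SwD}.

Ahlgren, Hanson, Raum, and Richter \cite[Thm.~1.1]{AHRR} found a counterpart
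modulo $p^2$. For even $k_0$ with $2\leq k_0\leq p-3$ and for $n\geq 0$, they
proved that $G_{k_0+(n+1)(p-1)}\equiv E_{p-1}^n f\pmod{p^2}$ for some
$p$-integral $f\in\rmM_{k_0+(p-1)}$. Their proof is an induction on $n$ based
on identities of Popa \cite{Popa} among products of Eisenstein series. It
needs additional arguments for $k_0=2$ and $k_0=4$, and it gives no formula
for $f$. Later Ahlgren, Castillo, and Williams \cite[Thm.~1.1]{ACW} obtained
explicit congruences modulo every power of $p$, starting from congruences of
Sun \cite{Sun} for Bernoulli numbers. As they point out, their theorem
recovers that of \cite{AHRR} when $k_0\geq 4$, but not when $k_0=2$. To our
knowledge the original induction has remained the only proof of the full
statement.

In this note we prove the full statement, with an explicit $f$, by one short
computation. Below, $\partial$ denotes the Ramanujan--Serre derivative
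\eqref{eq:partial}.

\begin{theorem}\label{thm:main}
Suppose that $p\geq 5$ is prime, that $k_0$ is even with $2\leq k_0\leq p-3$,
and that $n\geq 0$. Define
\begin{gather}\label{eq:fg}
  f:=(n+1)\,G_{k_0+(p-1)}-n\,g,
  \qquad\text{where}\qquad
  g:=\begin{cases}
       E_{p-1}G_{k_0} &\text{if $k_0\geq 4$},\\[2pt]
       -\frac1{24}\,\partial E_{p-1} &\text{if $k_0=2$}.
     \end{cases}
\end{gather}
Then $f$ is a $p$-integral element of $\rmM_{k_0+(p-1)}$, and
\begin{gather*}
  G_{k_0+(n+1)(p-1)}\equiv E_{p-1}^n\,f \quad\pmod{p^2}.
\end{gather*}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item For $k_0\geq 4$ this formula is the specialization of
\cite[Thm.~1.1]{ACW} to the modulus $p^2$.
\item For $k_0=2$ the formula
$f=(n+1)\,G_{p+1}+\frac n{24}\,\partial E_{p-1}$ appears to be new. In this
case \cite{ACW} gives a form of weight $2p$ rather than $p+1$.
\end{enumerate}
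\end{remarks}

\begin{example}
Take $k_0=2$ and $p=5,7$. From $\partial E_4=-4E_6$ and $\partial E_6=-6E_8$
we get $g=-84\,G_6$ and $g=120\,G_8$, respectively. So for all $n\geq 0$ we
have
\begin{alignat*}{2}
  G_{6+4n}&\equiv(1+10n)\,E_4^n\,G_6 \quad&&\pmod{5^2},\\
  G_{8+6n}&\equiv(1-21n)\,E_6^n\,G_8 \quad&&\pmod{7^2}.
\end{alignat*}
In weight $14$ these agree with the identities
$G_{14}=21\,E_4^2\,G_6=-20\,E_6\,G_8$.
\end{example}

The idea is that, modulo $p^2$, both $E_{p-1}^n$ and the divisor sums in
$G_{k_0+(n+1)(p-1)}$ are linear functions of $n$; this also underlies
\cite[\S3]{ACW}. For $k_0=2$ there are two obstacles to using the value at
$n=-1$: the series $G_2$ does not fit the linear pattern, and it is not
modular. Both disappear if we replace it by Serre's $p$-adic Eisenstein series
$G_2(q)-p\,G_2(q^p)$ \cite[\S1]{Serre}, whose product with $E_{p-1}$ is
modular of weight $p+1$ modulo $p^2$. That last fact is a reformulation of
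\cite[Thm.~1.2]{AHRR}. We prove it in Lemma~\ref{lem:g} by a shortened form of
the calculation in \cite[\S3]{AHRR}. Finally, we use Serre's method
\cite[\S1]{Serre} of recovering a constant term from the other coefficients,
so that no Kummer congruence modulo $p^2$ is needed.
Section~\ref{sec:background} lists the facts that we quote, and
Section~\ref{sec:proof} contains the proof.

\section{Background}\label{sec:background}

From now on we write $E:=E_{p-1}$. Two congruences modulo $p$ for Bernoulli
numbers will be used; both are in \cite[\S9.5]{Cohen}. Kummer's congruence,
together with Fermat's little theorem, shows that for even $k,k'\geq 2$ with
$k\equiv k'\not\equiv 0\pmod{p-1}$, the series $G_k$ and $G_{k'}$ are
$p$-integral and satisfy
\begin{gather}\label{eq:kummer}
  G_k\equiv G_{k'} \quad\pmod p.
\end{gather}
The Clausen--von Staudt congruence $pB_{p-1}\equiv-1\pmod p$ gives
\begin{gather}\label{eq:E}
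  E\equiv 1-2p\sum_{d,e\geq 1}d^{p-2}q^{de} \quad\pmod{p^2},
\end{gather}
and in particular $E\equiv 1\pmod p$.

We also need two standard properties of modular forms. With
$\theta:=q\,\frac{d}{dq}$, every $h\in\rmM_k$ satisfies \cite[\S3]{SwD}
\begin{gather}\label{eq:partial}
  \partial h:=12\,\theta h+24k\,G_2\,h\in\rmM_{k+2}.
\end{gather}
By Swinnerton-Dyer \cite[Thm.~2]{SwD} (see also \cite[Thm.~1]{Serre}), for
$p$-integral $h\in\rmM_k$ we have
\begin{gather}\label{eq:weight}
  h\equiv 1\pmod p \quad\Longrightarrow\quad (p-1)\mid k.
\end{gather}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Since $24$ is a unit in $\zp$, the facts above show that the series $g$ and
$f$ in \eqref{eq:fg} are $p$-integral elements of $\rmM_{k_0+(p-1)}$. Set
\begin{gather*}
  G^*:=G_{k_0}(q)-p^{k_0-1}G_{k_0}(q^p).
\end{gather*}
For $m\geq 1$ the coefficient of $q^m$ in $G^*$ is
$\sum_{d\mid m,\ p\nmid d}d^{k_0-1}$.

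\begin{lemma}\label{lem:g}
We have $g\equiv E\,G^*\pmod{p^2}$.
\end{lemma}

\begin{proof}
If $k_0\geq 4$, this holds because $G^*\equiv G_{k_0}\pmod{p^2}$. Let $k_0=2$.
By \eqref{eq:E} and Fermat's little theorem,
\begin{gather*}
  -\tfrac12\,\theta E
  \equiv p\sum_{d,e\geq 1}d^{p-1}e\,q^{de}
  \equiv p\sum_{\substack{d,e\geq 1\\ p\nmid d}}e\,q^{de}
  =p\,\big(G_2(q)-G_2(q^p)\big) \quad\pmod{p^2}.
\end{gather*}
Multiplication by $E$ does not change the right side modulo $p^2$, so
\[
  g=(1-p)\,E\,G_2-\tfrac12\,\theta E
  \equiv E\,\big(G_2(q)-p\,G_2(q^p)\big) \quad\pmod{p^2}.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k_1:=k_0+(p-1)$ and $k:=k_0+(n+1)(p-1)$. If $x\in\zp[\![q]\!]$ has
$x\equiv 1\pmod p$ and $j\geq 0$, then the binomial theorem gives
\begin{gather}\label{eq:linear}
  x^j\equiv 1+j(x-1) \quad\pmod{p^2}.
\end{gather}
By \eqref{eq:kummer} and Lemma~\ref{lem:g}, both $G_{k_1}$ and $g$ are
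congruent to $G^*$ modulo $p$. Hence so is $f$, and
$(E-1)f\equiv(E-1)G^*\pmod{p^2}$. Using \eqref{eq:linear} with $x=E$, and then
the lemma, we obtain
\begin{gather}\label{eq:key}
\begin{aligned}
  E^nf\equiv f+n(E-1)f
  &\equiv(n+1)\,G_{k_1}-nE\,G^*+n(E-1)\,G^*\\
  &=(n+1)\,G_{k_1}-n\,G^* \quad\pmod{p^2}.
\end{aligned}
\end{gather}

Let $m\geq 1$. Since $k\geq k_1\geq 6$, the divisors of $m$ which are multiples
of $p$ contribute nothing to $\sigma_{k_1-1}(m)$ or $\sigma_{k-1}(m)$ modulo
$p^2$. By \eqref{eq:key}, and by \eqref{eq:linear} with $x=d^{p-1}$ and
$j=n+1$, the coefficient of $q^m$ in $E^nf$ is therefore congruent to
\begin{gather*}
  \sum_{\substack{d\mid m\\ p\nmid d}}d^{k_0-1}\big((n+1)\,d^{p-1}-n\big)
  \equiv\sum_{\substack{d\mid m\\ p\nmid d}}d^{k_0-1+(n+1)(p-1)}
  \equiv\sigma_{k-1}(m) \quad\pmod{p^2}.
\end{gather*}

Thus the $p$-integral form $h:=G_k-E^nf\in\rmM_k$ is congruent modulo $p^2$ to
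its constant term $c$. If $c\not\equiv 0\pmod{p^2}$, then $h/c$ is
$p$-integral and $h/c\equiv 1\pmod p$. This contradicts \eqref{eq:weight},
because $(p-1)\nmid k$. So $h\equiv 0\pmod{p^2}$.
\end{proof}

\begin{remark}
By \eqref{eq:key}, the assertion $c\equiv 0\pmod{p^2}$ says that
\begin{gather*}
  \frac{B_k}{k}\equiv(n+1)\,\frac{B_{k_1}}{k_1}
  -n\,(1-p^{k_0-1})\,\frac{B_{k_0}}{k_0} \quad\pmod{p^2}.
\end{gather*}
This is a known congruence of Kummer type (see \cite[\S4]{Sun}), which the
argument reproves. One may instead quote it in place of the last paragraph of
the proof, and then \eqref{eq:weight} is not needed.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ACW}
S.~Ahlgren, C.~Castillo, and C.~Williams,
Eisenstein series modulo prime powers,
arXiv:2509.02427 (2025).

\bibitem{AHRR}
S.~Ahlgren, M.~Hanson, M.~Raum, and O.~K.~Richter,
Eisenstein series modulo $p^2$,
arXiv:2502.16917 (2025).

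\bibitem{Cohen}
H.~Cohen,
\emph{Number theory. Vol.~II. Analytic and modern tools},
Graduate Texts in Mathematics 240, Springer, 2007.

\bibitem{Popa}
A.~A.~Popa,
Rational decomposition of modular forms,
\emph{Ramanujan J.} 26 (2011), 419--435.

\bibitem{Serre}
J.-P.~Serre,
Formes modulaires et fonctions z\^eta $p$-adiques,
\emph{Modular functions of one variable III},
Lecture Notes in Mathematics 350, Springer, 1973, 191--268.

\bibitem{Sun}
Z.-H.~Sun,
Congruences concerning Bernoulli numbers and Bernoulli polynomials,
\emph{Discrete Appl. Math.} 105 (2000), 193--223.

\bibitem{SwD}
H.~P.~F.~Swinnerton-Dyer,
On $\ell$-adic representations and congruences for coefficients of modular
forms,
\emph{Modular functions of one variable III},
Lecture Notes in Mathematics 350, Springer, 1973, 1--55.

\end{thebibliography}

\end{document}
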